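\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Counting minimal surfaces]{Counting minimal surfaces by moving\\ their boundary into Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hoffman and White that counts the embedded minimal surfaces of a given type spanning a curve in the boundary of a mean convex ball. Edges, minimal faces and symmetries are allowed, and the count is made with signs. We attach a Euclidean end to the ball and move the curve there, to a position in which it bounds nothing but flat disks.
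\end{abstract}

\maketitle

\section{Introduction}

Tomi and Tromba \cite{TT78} showed that a generic smooth curve on the boundary of a convex body in $\RR^3$ is spanned by an odd number of embedded minimal disks. White \cite{W89} treated the other topological types, for which the number is even. Hoffman and White \cite{HW08} carried the count over to mean convex riemannian balls $N$ without closed minimal surfaces, allowing $\partial N$ to have edges and minimal faces, and allowing symmetries to be prescribed. Their theorem is one of the tools in the construction of helicoids of arbitrary genus \cite{HTW16}.

The proof in \cite{HW08} has several layers. Mean curvature flow is used to replace $\partial N$ by a smooth, strictly mean convex surface, and the curve has to be carried smoothly onto that surface. The smooth case is referred to the proofs in \cite{W89}. Those rest on a Banach manifold of minimal surfaces \cite{W87a} and, in a curved ambient space, on a uniqueness theorem for small, nearly circular boundaries.

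In this paper we prove the theorem in its integer-valued, equivariant form (Theorem~\ref{main}) by changing the metric and leaving the edges alone. A small conformal factor makes $N$ strictly mean convex (Section~\ref{weak}). A second conformal factor, supported outside $N$, joins $\partial N$ to a round Euclidean sphere by mean convex surfaces (Section~\ref{end}). On that sphere the curve can be moved so that it bounds only flat disks, as one sees from a single subharmonic function and the convex hull property (Section~\ref{strict}). The count is thus found by following one path of curves, and for that the finite-dimensional Sard theorem is enough (Section~\ref{invariance}). We use no flow of $\partial N$, no Banach manifold of surfaces, no genericity theorem, and no uniqueness theorem in a curved metric.

We do use the same two general estimates as \cite{HW08}, namely White's isoperimetric inequality and his compactness theorem. (The published proof of the former involves mean curvature flow.) They are stated in Section~\ref{counting}. We quote the isoperimetric inequality only for smooth boundaries and derive the case with edges in Section~\ref{edges}. A reader interested only in smooth $\partial N$ can skip that section and Lemma~\ref{height}.

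Several ideas are borrowed. Computing the degree by deforming the curve goes back to \cite{TT78}, and shrinking its components to \cite{W89}. The link between stability and one-sided limits is as in \cite{HW08}. Proposition~\ref{homotopy} is a case of White's degree theory \cite{W87a,W91}, whose most recent form, for finite groups, is \cite{W26}; we prove it directly, with the orientation rule familiar from continuation methods \cite{AG90}. Prolonging a smooth mean convex foliation by a conformal factor is a known device; see for example \cite{MN26}. Chodosh and Ketover \cite{CK18} used degree theory on large spheres in an asymptotically flat end. The logarithmic barrier in Section~\ref{strict} is a substitute for the catenoids of \cite{HM90}.

\section{Counting minimal surfaces}\label{counting}

Throughout, $\Sigma$ is a fixed compact surface and $N$ is a compact riemannian $3$-manifold with piecewise smooth boundary. This means that $\partial N$ consists of smooth faces that meet in pairs along smooth edges, at positive interior angles. An \emph{outward normal} at $p\in\partial N$ is the outward unit normal $\nu$ to a face containing $p$. We write $H$ for mean curvature, with the sign for which $H>0$ on the boundary of a Euclidean ball. We call $N$ \emph{mean convex} if $H\ge0$ and all interior angles are at most $\pi$. We call it \emph{strictly mean convex} if, in addition, $H>0$ at every point of every closed face. Multiplying the metric by $e^{2u}$ changes $H$ to
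\begin{equation}\label{conformal}
e^{-u}\,(H+2\,\partial_\nu u).
\end{equation}

Let $G$ be a group of isometries of $N$. Passing to its closure, we may assume that $G$ is compact, so that we can average over it. ``Invariant'' always means $G$-invariant. For a compact invariant minimal surface $M$, consider the Jacobi operator on invariant normal fields that vanish on $\partial M$. We let $\ind(M)$ be the number of its negative eigenvalues, and we call $M$ \emph{nondegenerate} if $0$ is not an eigenvalue. For a finite set $\MM$ of such surfaces, put
\[
d(\MM)=\sum_{M\in\MM}(-1)^{\ind(M)}.
\]
Let $\delta(\Sigma)$ be $1$ if $\Sigma$ is a union of disks, and $0$ otherwise.

\begin{definition}
$\MM^*_G(N,\Gamma)$ is the set of invariant embedded minimal surfaces $M\subset N$, diffeomorphic to $\Sigma$ and with boundary $\Gamma$, such that each component of $M$ contained in $\partial N$ is stable. The curve $\Gamma$ is \emph{$G$-bumpy} if all these surfaces are nondegenerate.
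\end{definition}

\begin{theorem}[Hoffman--White]\label{main}
Suppose that $N$ is mean convex, is homeomorphic to a ball, and contains no closed minimal surface. Let $\Gamma\subset\partial N$ be a smooth, embedded, invariant, $G$-bumpy curve diffeomorphic to $\partial\Sigma$. Assume that
\begin{enumerate}[\upshape(a)]
\item no two adjacent components of $\partial N\setminus\Gamma$ are both smooth minimal surfaces;
\item $\Gamma$ is the boundary of an invariant region in $\partial N$.
\end{enumerate}
Then $\MM^*_G(N,\Gamma)$ is finite and
\[
d(\MM^*_G(N,\Gamma))=\delta(\Sigma).
\]
In particular, the number of these surfaces is odd exactly when $\Sigma$ is a union of disks.
\end{theorem}

If $G$ is trivial, (b) is automatic. If $H>0$ on a dense subset of $\partial N$, then (a) is automatic and no minimal surface lies in $\partial N$. So this statement contains Theorems~2.1, 2.4, 2.7 and~3.2 of \cite{HW08}.

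Here are the two estimates that we quote.

\begin{theorem}[{\cite[Theorems 2.1 and 2.3]{W09}}]\label{iso}
If a compact subset of a riemannian $3$-manifold contains no nonzero stationary $2$-varifold, then there is a constant $c$ such that
\begin{equation}\label{linear}
|M|\le c\Big(|\partial M|+\int_M|H|\Big)
\end{equation}
for all compact surfaces $M$ in that set. A compact, connected, mean convex $3$-manifold with smooth nonempty boundary and without closed embedded minimal surfaces contains no such varifold.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3 and its proof]{W87b}}]\label{whitecompact}
Let $g_i\to g$ be smoothly converging metrics on a $3$-manifold. Let $M_i$ be embedded $g_i$-minimal surfaces diffeomorphic to $\Sigma$, lying in a fixed compact set and having bounded areas. Suppose that $\partial M_i$ converges smoothly, with multiplicity one, to an embedded curve $\Gamma$. Then a subsequence converges to a compact set $M$ such that $M\setminus\Gamma$ is a smooth embedded minimal surface. Moreover, $M$ is a smooth embedded surface with boundary $\Gamma$ and the convergence is smooth with multiplicity one, unless $M$ contains a closed minimal surface or an embedded minimal disk with a point of $\Gamma$ in its interior.
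\end{theorem}

\begin{remark}
The interior part is also in \cite[Theorem 2.1]{W18}. We recall why there are only two exceptions. The Gauss--Bonnet theorem bounds the total curvatures, so the convergence is smooth, up to the boundary, off a finite set. In a small punctured ball about any point, $M$ consists of punctured disks, which extend smoothly, together with one half-disk of multiplicity one if the point is on $\Gamma$. If neither exception occurs, then only the half-disk is present along $\Gamma$, and every component of $M$ reaches $\Gamma$. So the multiplicity is one throughout, and Allard's interior and boundary theorems \cite{A72,A75} give smooth convergence.
\end{remark}

The maximum principle is not disturbed by edges:

\begin{lemma}\label{mp}
Let $N$ be mean convex, and let $M\subset N$ be a connected minimal surface not contained in $\partial N$. Then no interior point of $M$ lies on $\partial N$. If $\partial M\subset\partial N$, then at each point of $\partial M$ the inward conormal $n$ of $M$ satisfies $\ip{n}{\nu}<0$ for every outward normal $\nu$.
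\end{lemma}

\begin{proof}
Suppose that one of the conclusions fails at $p$. The tangent plane or half-plane of $M$ at $p$ lies in the tangent cone of $N$, so $M$ is tangent to a face at $p$. In suitable coordinates near $p$, then, $N=\{x_3\le\rho\}$ and $M$ is the graph of a function $f\le\rho$. On each face, $w=\rho-f\ge0$ satisfies a uniformly elliptic inequality $a^{ij}w_{ij}+b^iw_i+cw\le0$ with bounded coefficients.

Across an edge the transverse derivative of $w$ can only jump down, because the angle is at most $\pi$. Hence at a local minimum of $w$ minus a smooth function there is no jump, and the Hessian of the difference, taken from either side, is nonnegative. This is all that is needed in the usual barrier proofs of the strong maximum principle and of Hopf's boundary lemma. Now $w(p)=0$, and in the boundary case the derivative of $w$ in the direction $n$ is also $0$. Thus $w\equiv0$ near $p$. So the interior points of $M$ that lie on $\partial N$ form a nonempty, open and closed subset of the interior of $M$, a contradiction.
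\end{proof}

\begin{corollary}\label{compact}
In Theorem~\ref{whitecompact}, suppose that $M$ lies in a mean convex ball $N$ without closed minimal surfaces, and that $\Gamma\subset\partial N$ satisfies {\upshape(a)}. Then the convergence is smooth with multiplicity one.
\end{corollary}

\begin{proof}
Otherwise $M$ contains a minimal disk through a point $p\in\Gamma$. By Lemma~\ref{mp} the disk lies in $\partial N$, so it meets both components of $\partial N\setminus\Gamma$ adjacent to $p$. If $U$ is either one, then $M\cap U$ is closed in $U$, and it is open by the lemma applied to the components of $M\setminus\Gamma$. Hence $U$ is a smooth minimal surface, contrary to (a).
\end{proof}

\section{Invariance of the signed count}\label{invariance}

\begin{proposition}\label{homotopy}
Let $G$ be a compact group of isometries of a riemannian $3$-manifold $W$, and let $\Gamma_s$, $0\le s\le1$, be a smooth family of invariant embedded curves. Let $Z_s$ be the set of invariant embedded minimal surfaces in $W$ that are diffeomorphic to $\Sigma$ and have boundary $\Gamma_s$. Suppose that $Z=\{(s,M):M\in Z_s\}$ is compact in the smooth topology, and that the surfaces in $Z_0$ and $Z_1$ are nondegenerate. Then $d(Z_0)=d(Z_1)$.
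\end{proposition}

\begin{proof}
Extend the velocity of $\Gamma_s$ to an invariant vector field, and pull back by its flow. We may then assume that the curve is fixed and that the metric $g_s$ varies. Given invariant functions $f_1,\dots,f_k$, let $P$ be the set of triples $(s,a,M)$, with $a\in\RR^k$ and $M$ as above, such that $M$ is minimal for $e^{2\sum a_jf_j}g_s$. At a point of $Z=P\cap\{a=0\}$ the linearized equation is
\[
JX-\dot s\,Y+2\sum\dot a_j(\nabla f_j)^\perp=0.
\]
Here $J$ is the Jacobi operator, signed so as to be bounded below, $X$ is an invariant normal field vanishing on $\partial M$, and $Y$ is the normal field produced by varying $s$.

Since $M$ is embedded, every invariant normal field is $(\nabla f)^\perp$ for some invariant $f$. So at any given point of $Z$, finitely many $f_j$ suffice to cover the cokernel of $J$, and thus to make the left side a surjective operator in $(\dot s,\dot a,X)$ between the invariant H\"older spaces. Surjectivity is an open condition and $Z$ is compact, so one finite collection works at all points of $Z$. By the implicit function theorem, applied to normal graphs, $P$ is a smooth $(k+1)$-manifold near $Z$.

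Take a neighborhood of $Z$ with compact closure in this manifold. Its frontier misses $\{a=0\}$, and hence misses the fibers over all small $a$. By Sard's theorem, one of these fibers meets the neighborhood in a compact $1$-manifold $C$. By nondegeneracy, the endpoints of $C$ correspond to the surfaces in $Z_0$ and $Z_1$, with the same indices. This proves the proposition mod $2$.

For the signs we orient $C$. At a point of $C$, the map $(\dot s,X)\mapsto JX-\dot sY$ is onto, and its kernel is the tangent line. Choose $\Lambda>0$ not an eigenvalue of $J$. Let $V$ be the span of the eigenfields with eigenvalue less than $\Lambda$, and let $\Pi$ be the orthogonal projection onto $V$. Projection identifies the tangent line with the kernel of the surjection
\[
A:\RR\oplus V\to V,\qquad A(\dot s,X)=JX-\dot s\,\Pi Y.
\]
Call a nonzero $\xi\in\ker A$ positive if the endomorphism $(\ell,A)$ of $\RR\oplus V$ has positive determinant, where $\ell$ is any linear form with $\ell(\xi)>0$. Such forms make up a convex set, so the choice of $\ell$ does not matter. Increasing $\Lambda$ multiplies the determinant by positive eigenvalues, so the choice of $\Lambda$ does not matter either. For fixed $\Lambda$, the space $V$ and the map $A$ vary continuously near the given point. Thus $C$ is oriented.

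At an endpoint we may take $\ell=\pm\dot s$. We find that $\dot s$ has, in the positive direction, the sign of $\det(J|V)$, which is $(-1)^{\ind(M)}$. Since each arc of $C$ has one initial and one final point, $d(Z_0)=d(Z_1)$.
\end{proof}

\section{Attaching a Euclidean end}\label{end}

Let $N$ be a mean convex ball. Choose a smooth invariant vector field $v$ on $N$ such that $\ip{v}{\nu}>0$ for all outward normals, and such that $\ip{v}{\nu_+}=\ip{v}{\nu_-}$ for the two normals at each point of an edge. To get one, take $\nu_++\nu_-$ along the edges, extend by a partition of unity, and average.

The flow of $-v$ embeds $N$ equivariantly in its own interior. So we may regard $N$ as a region in an open $G$-manifold, to which $v$ and the metric extend invariantly. The flow lines through $\partial N$ form a smooth $2$-sphere $S$. Prolonging them indefinitely outward, we get a $G$-manifold $W\supset N$ with an end homeomorphic to $S\times(-1,\infty)$. The coordinates on the end are the flow line $\theta\in S$ and the flow time $\sigma$ from $\partial N$. By uniformization, we may take $S$ to be the unit sphere, with $G$ acting orthogonally.

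The function $\sigma$ is only piecewise smooth. Inequalities involving $\nabla\sigma$ are meant to hold for both one-sided gradients. If $\partial N$ is smooth, we can take $t=\sigma$ in the next lemma.

\begin{lemma}\label{height}
There is an $\eta_0>0$ with the following property. For every $\kappa>0$ there is a smooth invariant function $t=\sigma+\rho(\theta)$ on the end such that $|\rho|<\kappa$, and such that $\ip{\nabla t}{\nabla\sigma}>0$ wherever $|\sigma|\le\eta_0$.
\end{lemma}

\begin{proof}
Let $y$ be a coordinate on $S$ that vanishes along the projection of an edge. For $\pm y\ge0$ we have $\sigma=\sigma_\pm$, where $\sigma_\pm$ are smooth and $v\sigma_\pm=1$. Thus $\sigma=\frac12(\sigma_++\sigma_-)+|y|\,m(\theta)$ with $m$ smooth. Define $t$ by replacing $|y|$ with a smooth, even, convex function $\psi(y)$ that equals $|y|$ for $|y|\ge\eps$. Then $t-\sigma=O(\eps)$, and for $|y|\le\eps$,
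\[
dt=\tfrac12(1+\psi')\,d\sigma_++\tfrac12(1-\psi')\,d\sigma_-+O(\eps).
\]
Along the edge, $\nabla\sigma_\pm=\nu_\pm/\ip{v}{\nu_\pm}$ have equal lengths and make an angle $\alpha<\pi$. Since $\psi'$ has the sign of $y$, it follows that
\[
\ip{\nabla t}{\nabla\sigma}\ge\tfrac12(1+\cos\alpha)\,|\nabla\sigma|^2-O(\eps)
\]
on $\partial N\cap\{|y|\le\eps\}$. Elsewhere $t=\sigma$. So for small $\eps$, the product $\ip{\nabla t}{\nabla\sigma}$ has a positive lower bound on $\partial N$ that is independent of $\eps$. The forms $dt$ and $d\sigma$ are uniformly bounded and are preserved by the flow, so half of this bound holds on a collar $|\sigma|\le\eta_0$ independent of $\eps$. Finally, average $t$ over $G$.
\end{proof}

\begin{proposition}\label{extension}
Let $N$ be a strictly mean convex ball, and let $\Gamma\subset\partial N$ be a smooth embedded invariant curve, possibly empty. Then the metric of $N$ extends to an invariant metric on $W$ with the following properties.
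\begin{enumerate}[\upshape(1)]
\item The closure of $W\setminus N$ is foliated by the boundaries of invariant, strictly mean convex balls $N_s$, $s\ge0$, with $N_0=N$.
\item For $s\ge2$, the surfaces $\partial N_s$ are concentric spheres in a Euclidean end, on which $G$ acts linearly.
\item The curves $\Gamma_s\subset\partial N_s$ with $\theta(\Gamma_s)=\theta(\Gamma)$ form a smooth family.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\eta<\frac14\min(\eta_0,\frac12)$ so small that $H>0$ on the surfaces $\sigma=s$ for $0\le s\le2\eta$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2\eta]$ and to $0$ on $[3\eta,\infty)$. Take $t$ and $\rho$ from Lemma~\ref{height}, with $\kappa<\eta$ and $\kappa\max|\beta'|<1$. Then the graphs
\[
\partial N_s=\{t=s+\beta(s)\rho(\theta)\}
\]
form a foliation. For $s\le2\eta$ they are level sets of $\sigma$. For $s\ge3\eta$ they are level sets of $t$. In between they lie in $\{0<\sigma<4\eta\}$. Their angles are at most $\pi$, since $\beta\ge0$.

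Now change the metric on $\{\sigma>4\eta\}$, invariantly, so that it equals $dt^2+t^2g_S$ for $t\ge1$, where $g_S$ is the round metric. The outward normal to $\partial N_s$ is a positive multiple of $(1-\beta)\nabla t+\beta\nabla\sigma$. Hence $\partial_\nu t>0$ on every leaf. Also, $H>0$ at the points of the leaves where $t\le\eta$ (for there $s<2\eta$) and where $t\ge1$.

Multiply the metric by $e^{2\chi(t)}$, where $\chi$ is nondecreasing, is zero for $t\le\kappa$, and is constant for $t\ge2$. This does not affect $N$, and by \eqref{conformal} it preserves the inequality $H>0$ wherever that holds. If $\chi'$ is large enough on $[\eta,1]$, it also makes $H>0$ on the remaining compact set. This proves (1) and (2).

Since $v$ is transverse to the faces, $\theta$ embeds $\Gamma$ in $S$. On $\Gamma$ the function $\rho$ equals $t$ and is therefore smooth. This proves (3).
\end{proof}

By Lemma~\ref{mp}, no interior point of a minimal surface can touch a leaf from the inside. Consequently:
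\begin{equation}\label{trapped}
\text{a compact minimal surface in $W$ with boundary in $N_s$ lies in $N_s$,}
\end{equation}
and it meets $\partial N_s$ only at boundary points. In particular, if $N$ contains no closed minimal surface, then neither does $W$.

\section{Counting when $N$ is strictly mean convex}\label{strict}

In this section $N$ is a strictly mean convex ball without closed minimal surfaces, and $W$ has the metric of Proposition~\ref{extension}. Let $B=N_4$. After scaling, $\partial B$ is the unit sphere in $\RR^3$, and the region $|x|\ge\frac12$ is Euclidean.

\begin{proposition}\label{circles}
Let $\gamma\subset\partial B$ be a smooth embedded invariant curve. Suppose that no element of $G$ interchanges the two sides of a component of $\gamma$. Then $\gamma$ is isotopic, through invariant curves in $\partial B$, to a union of circles that bound disjoint flat disks and bound no other compact embedded minimal surface in $W$.
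\end{proposition}

\begin{proof}
We use induction on the number of components. If $\gamma$ is empty, the assertion is that $W$ contains no closed minimal surface.

Otherwise, some component $D$ of $\partial B\setminus\gamma$ is a disk. By hypothesis, the distinct images of $\overline D$ under $G$ are disjoint. Let $\gamma'$ be what remains of $\gamma$ when their boundaries are removed. After an equivariant isotopy of $\partial B$, we may assume that $\gamma'$ is already a union of circles as in the proposition.

The stabilizer of $D$ is a compact group of conformal or anticonformal maps of $D$, so it fixes a point $p\in D$. Let $F$ be a Riemann map of the unit disk onto $D$ with $F(0)=p$. The curves $F(\{|z|=\tau\})$ shrink $\partial D$ toward $p$ and are preserved by the stabilizer. For small $\tau$ they are radial graphs about $p$, and linear interpolation takes them to the circle
\[
C_r=\{x\in\partial B:|x-p|=r\},
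\]
where $r$ is as small as we please. We move the other images of $\partial D$ correspondingly.

Choose $h\in(0,\frac12)$ so that the cap $K=\{x\in B:x\cdot p\ge1-h\}$ misses its other images under $G$ and misses the flat disks bounded by $\gamma'$. Then choose $a>0$, and after it $r$, so that
\[
a\log(4/h)<h/2,\qquad a\log r<-h,\qquad r^2<h.
\]
Let $M$ be a compact embedded minimal surface bounded by $\gamma'$ and the images of $C_r$. By \eqref{trapped}, $M\subset B$ and $p\notin M$. The function
\[
f(x)=x\cdot p+a\log|x-p|
\]
is subharmonic on $M\cap K$, because $x\cdot p$ is harmonic and
\[
\Delta_M\log|x-p|=\frac{2\,|(x-p)^\perp|^2}{|x-p|^4}\ge0 .
\]
Both on $C_r$ and on the base of the cap we have $f\le1-h+a\log2$. So the same bound holds on $M\cap K$. But on the plane $x\cdot p=1-h/2$ we have $|x-p|\ge h/2$, and therefore
\[
f\ge1-h/2+a\log(h/2)>1-h+a\log2 .
\]
Thus $M$ misses that plane within $K$. The part of $M$ above the plane has boundary $C_r$, so by the convex hull property it is the flat disk. The same holds at the other images of $p$. The rest of $M$ has boundary $\gamma'$, and so it consists of the flat disks bounded by $\gamma'$.
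\end{proof}

\begin{theorem}\label{strictcase}
Theorem~\ref{main} holds if $N$ is strictly mean convex.
\end{theorem}

\begin{proof}
Move $\Gamma$ out to $\partial B$ through the curves of Proposition~\ref{extension}(3). By hypothesis (b), we can continue with the isotopy of Proposition~\ref{circles}. Along the resulting path, each curve lies on some $\partial N_s$, and the minimal surfaces it bounds lie in $N_s\subset B$. Their areas are uniformly bounded by Theorem~\ref{iso}, applied to the smooth ball $B$. By Corollary~\ref{compact}, the set $Z$ in Proposition~\ref{homotopy} is compact.

At the start of the path, $Z_0=\MM^*_G(N,\Gamma)$ by \eqref{trapped}. This set is compact and, by nondegeneracy, discrete, so it is finite. At the end, the only minimal surface is a union of flat disks. It is invariant and strictly stable, and it is diffeomorphic to $\Sigma$ exactly when $\delta(\Sigma)=1$. Hence $d(Z_0)=d(Z_1)=\delta(\Sigma)$.
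\end{proof}

\section{Counting when $N$ is only mean convex}\label{weak}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be the metric of $N$. Let $u$ be a smooth invariant function that agrees near $\partial N$ with a function $t$ from Lemma~\ref{height}. Then $\partial_\nu u>0$, so by \eqref{conformal}, $N$ is strictly mean convex for $g_\eps=e^{2\eps u}g$ when $\eps>0$.

Inequality \eqref{linear} holds in $(N,g)$, by Theorem~\ref{iso} if $\partial N$ is smooth and by Proposition~\ref{isoedges} below in general. A $g_\eps$-minimal surface has $|H|\le2\eps|\nabla u|$ with respect to $g$. So for small $\eps$, all compact $g_\eps$-minimal surfaces in $N$ satisfy
\begin{equation}\label{area}
|M|\le2c\,|\partial M|.
\end{equation}
In particular, none is closed. Let $\MM_\eps$ denote $\MM^*_G(N,\Gamma)$ for the metric $g_\eps$. By Theorem~\ref{strictcase}, it suffices to show that $\MM_0$ is finite and that, for small $\eps>0$, the surfaces in $\MM_\eps$ are nondegenerate and correspond to those in $\MM_0$, with the same indices.

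Suppose that $M'\subset\partial N$ is a component of a $g$-minimal surface with boundary $\Gamma$. A nearby surface with boundary $\partial M'$ is obtained by flowing along $-v$ for time $w/\ip{v}{\nu}$, where $w$ is a function on $M'$ that vanishes on $\partial M'$. It lies in $N$ if and only if $w\ge0$. By \eqref{conformal}, its $g_\eps$-mean curvature is, to first order in $(w,\eps)$,
\begin{equation}\label{firstorder}
Lw+2\eps\,\partial_\nu u,\qquad L=\Delta+|A|^2+\operatorname{Ric}(\nu,\nu),
\end{equation}
where $A$ is the second fundamental form of $M'$. Let $\lambda$ be the first Dirichlet eigenvalue of $-L$, with eigenfunction $\phi>0$.

\begin{claim}
If $\eps_i\ge0$ tend to $0$ and $M_i\in\MM_{\eps_i}$, then a subsequence converges smoothly to a surface in $\MM_0$.
\end{claim}

By \eqref{area} and Corollary~\ref{compact}, a subsequence converges smoothly to a minimal surface $M$. We must show that each component $M'\subset\partial N$ of $M$ is stable. Let $w_i\ge0$ represent the corresponding component of $M_i$, and put $b_i=\eps_i+\max w_i$. If some $b_i=0$, then $M'$ is stable because $M_i\in\MM_0$. Otherwise, by the Schauder estimates, a subsequence of $(w_i/b_i,\eps_i/b_i)$ converges in $C^2$ to a pair $(w,e)$ with
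\[
w\ge0,\qquad e\ge0,\qquad e+\max w=1,\qquad Lw=-2e\,\partial_\nu u\le0 .
\]
Then $w\not\equiv0$, and $\lambda\int w\phi=-\int\phi\,Lw\ge0$. So $\lambda\ge0$, which proves the claim.

In particular $\MM_0$ is compact, and hence, by nondegeneracy, finite. By the implicit function theorem, each $M\in\MM_0$ continues to a locally unique smooth family of invariant $g_\eps$-minimal surfaces $M_\eps\subset W$ with boundary $\Gamma$. These are nondegenerate and have the same index as $M$. By the claim, for small $\eps$ every member of $\MM_\eps$ is one of them. It remains to check that $M_\eps\subset N$, and we do so for each component $M'$ of $M$.

If $M'\not\subset\partial N$, then by Lemma~\ref{mp} its interior misses $\partial N$, and it leaves $\Gamma$ transversely to all the adjacent faces. So every $C^1$-close surface with the same boundary lies in $N$.

If $M'\subset\partial N$, then $\lambda\ge0$ by the definition of $\MM_0$. In fact $\lambda>0$. For $\phi\nu$ is preserved by the stabilizer of $M'$, so if $\lambda$ were $0$, the images of $\phi\nu$ under $G$ would form a nonzero invariant Jacobi field on $M$. Let $w_\eps$ represent the continuation of $M'$, and let $\dot w$ be its derivative at $\eps=0$. By \eqref{firstorder}, $L\dot w=-2\,\partial_\nu u<0$. Since $\lambda>0$, the maximum principle and Hopf's lemma show that $\dot w$ is positive in the interior and has nonzero normal derivative on $\partial M'$. Hence $w_\eps\ge0$ for small $\eps>0$, as required.
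\end{proof}

\section{The isoperimetric inequality in the presence of edges}\label{edges}

The following result is in \cite[\S5]{W09} for angles strictly less than $\pi$. Since Theorem~\ref{main} allows the angle $\pi$, we deduce it from the smooth case, using only Section~\ref{end} and the maximum principle.

\begin{proposition}\label{isoedges}
Inequality \eqref{linear} holds in every mean convex ball $N$ with piecewise smooth boundary that contains no closed minimal surface.
\end{proposition}

\begin{proof}
By Theorem~\ref{iso}, it suffices to rule out a nonzero stationary varifold with support $K\subset N$. We will enclose $K$ in a strictly mean convex ball $N'\subset N$. Then Proposition~\ref{extension}, applied to $N'$ with $G$ trivial, puts the varifold in a smooth mean convex ball without closed minimal surfaces, contrary to Theorem~\ref{iso}.

Since $\partial N$ is not a closed minimal surface, there is a point $p$ that is either an interior point of a face with $H(p)>0$, or a point of an edge where the angle is less than $\pi$. Let $\varphi$ be a Morse function on $S$ whose only critical points are a minimum and a maximum, the maximum being at $\theta(p)$. In the second case, take $\varphi=-x^2-y^2$ near $\theta(p)$, in coordinates for which the edge is $y=0$, and then subtract a small multiple of $|y|$ times a cutoff function. The one-sided gradients of $\varphi$ then vanish only at the minimum.

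Put $w=e^{k\varphi}$, and consider the level surfaces $\sigma+\eps w(\theta)=b$. For small $\eps$ their angles are at most $\pi$. At a point where $0\le b\le\eps w$, each face has mean curvature at least
\[
H+\eps\,\big(a^{ij}w_{ij}-C|Dw|-Cw\big)-O(\eps^2).
\]
Here $H\ge0$ refers to $\partial N$, the matrix $a^{ij}$ is uniformly positive definite, and $a^{ij}$ and $C$ do not depend on $k$. For large $k$ the bracket is positive, except near $p$ in the first case, where $H>0$. Indeed, the term $k\,a^{ij}\varphi_{ij}w$ dominates near the minimum, and $k^2a^{ij}\varphi_i\varphi_jw$ dominates elsewhere. Fixing such a $k$ and then a small $\eps$, we get positive mean curvature at all the points in question. In particular, the surface $\sigma+\eps w=0$ bounds a strictly mean convex ball $N'\subset N$.

If $K\not\subset N'$, then $\sigma+\eps w$ has a positive maximum $b$ on $K$, at some point $q$. There $b\le\eps w$, since $\sigma\le0$ on $K$. Near $q$, the region $\sigma+\eps w\le b$ lies on the inner side of a smooth surface through $q$ with $H>0$. Indeed, unless $q$ is on an edge with angle $\pi$, we can use a face through $q$, extended smoothly. If the angle at $q$ is $\pi$, then it is maximal along the edge. So the two second fundamental forms at $q$ differ only in the entry perpendicular to the edge, and we can use the face with the smaller entry, extended and bent slightly outward. But the support of a stationary varifold cannot touch such a surface from the inside \cite{SW89}. Hence $K\subset N'$.
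\end{proof}

\end{document}
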